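\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[a4paper,scale=0.75]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Reconstructing Trees from Random Values\\ of a $k$-Dissimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-weighted tree with $n$ leaves induces a $k$-dissimilarity, which assigns to any $k$ leaves the length of the subtree that they span. For $k=2$ this is a tree metric, and it is NP-complete to decide whether a partial distance matrix extends to one. We show that trees can nevertheless be reconstructed efficiently when the known values are located at random. For every $k\ge2$, every tree and every $r$, a polynomial-time algorithm recovers all edges with at least $r$ leaves on each side, together with their exact weights, from $O(n^2\log n/r)$ random values. In particular, $O(n\log n/\eps)$ values yield a tree that is exact on all but an $\eps$-fraction of the $\binom nk$ subsets. For binary trees and $r=o(n)$ we find the sharp threshold $n^2\ln n/(k(k-1)(r-1))$: above it recovery is possible in polynomial time, and below it no method succeeds for all trees. For $k=2$ we also show that the reconstruction is stable under bounded errors in the distances.
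\end{abstract}

\section{Introduction}

Distance-based methods in phylogenetics and classification rest on the fact that an edge-weighted tree can be read off from the distances between its leaves. \citet{PS04} extended this fact from pairs of leaves to larger sets. A \emph{weighted phylogenetic tree} $(T,\omega)$ on an $n$-element set $X$ is a tree with leaf-set $X$ and no vertices of degree two, with non-negative weights on its pendant edges and positive weights on its interior edges. For $k\ge2$, its \emph{$k$-dissimilarity} $D$ assigns to each $Y\in\binom Xk$ the total weight of the subtree spanned by $Y$. Pachter and Speyer proved that $D$ determines $(T,\omega)$ if $n\ge2k-1$, and \citet{LYP06} based a reconstruction method on this. \citet{HHMS12} then showed that a map on $\binom Xk$ comes from a tree if all its restrictions to $2k$ points do (see \citet{BR15} for another characterization). They asked for faster algorithms and for new ways to build trees from such maps.

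These results take all $\binom nk$ values as given. For $k\ge3$ that is an expensive requirement, and even for $k=2$ many distances are often unavailable. Missing values change the problem considerably: \citet{FKW95} showed that it is NP-complete to decide whether a partial distance matrix extends to a tree metric. There are heuristics for incomplete matrices \citep{CG08,KDRH15}, and a combinatorial theory of the sets of pairs that determine a tree \citep{DHS12} or that can be prescribed freely \citep{Ber17}. Here we study the question that \citet{CR09} posed for matrices of low rank:

\begin{quote}
How many values of $D$, at random positions, are needed to reconstruct the tree, and can this be done efficiently?
\end{quote}

A \emph{sample} of size $m$ consists of $m$ independent, uniformly random sets $Y\in\binom Xk$ together with the values $D(Y)$. A sparse sample cannot reveal the finest details of a tree, so the answer must depend on the resolution. Deleting an edge of $T$ splits $X$ into two \emph{sides}, and the \emph{size} of the edge is the cardinality of the smaller one. For $2\le r\le n/2$, the \emph{$r$-skeleton} of $(T,\omega)$ is obtained by contracting each interior edge of size less than $r$ and adding its weight to the pendant edge of every leaf on its smaller side. Thus the $r$-skeleton records all edges of size at least $r$, their weights, and the distance of every leaf from them. The $2$-skeleton is $(T,\omega)$ itself.

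\begin{theorem}\label{thm:main}
For every $k\ge2$ there are a constant $C$ and a polynomial-time algorithm with the following property. Let $(T,\omega)$ be any weighted phylogenetic tree with $n$ leaves, $n$ sufficiently large, and let $2\le r\le n/2$. Given $r$ and a sample of size $m\ge Cn^2\ln n/r$, the algorithm returns the $r$-skeleton of $(T,\omega)$ with probability at least $1-1/n$.
\end{theorem}

Nothing is assumed about the shape of the tree, its degrees, or the ratios of its weights. Run-times refer to rational data, and the degree of the polynomial does not depend on $k$.

Call two leaves \emph{$r$-close} if they lie in a common side with fewer than $r$ elements. Each leaf is $r$-close to at most $r-2$ others, and the $r$-skeleton gives the value $D(Y)$ to every $Y$ that contains no $r$-close pair. Taking $r=2+\lfloor\eps n/k^2\rfloor$ we obtain:

\begin{cor}\label{cor:completion}
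Fix $k\ge2$, and let $0<\eps<1$. From a sample of size $O(n\log n/\eps)$ one can compute in polynomial time, with probability at least $1-1/n$, a tree whose $k$-dissimilarity equals $D$ on all but an $\eps$-fraction of $\binom Xk$.
\end{cor}

The bound in Theorem~\ref{thm:main} has the right order in both $n$ and $r$. For binary trees we can also determine the constant.

\begin{theorem}\label{thm:sharp}
Fix $k\ge2$ and $0<\eps<1$, let $2\le r=r(n)\le n/4$, and put
\[
m^*=\frac{n^2\ln n}{k(k-1)(r-1)}.
\]
\begin{itemize}
\item[(i)] Suppose that $r=o(n)$ and, if $k\ge3$, that $T$ has maximum degree $o(n/r)$ (for example, $T$ is binary). If $m\ge(1+\eps)m^*$, then a polynomial-time algorithm finds the $r$-skeleton with probability $1-o(1)$.
\item[(ii)] If $m\le(1-\eps)m^*$, then for every method, efficient or not, there are binary trees whose $r$-skeleton it finds with probability $o(1)$.
\end{itemize}
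\end{theorem}

In this sense, one random $k$-wise value is worth exactly $\binom k2$ random distances. For $k=2$ we show in addition that errors of at most $\xi$ in the data cause errors of only $O(\xi)$ in the output (Theorem~\ref{thm:noise}).

The closest earlier result that we know is due to \citet{Eri12}. He showed that single linkage finds all clusters of size at least $r$ in a hierarchy from $O(n^2\log n/r)$ random similarities, provided that similarities within a cluster exceed those leaving it. This covers equidistant trees for $k=2$. For general trees the order of the values says nothing about the clusters, because the unknown pendant weights can be arbitrarily large. Nor do the local conditions help: a sample of size $O(n\log n)$ contains in expectation only polylogarithmically many $4$-cycles (for $k=2$) or pairs of sets with two common elements (for $k\ge3$). Low-rank completion does not apply either, since the distance matrix of a tree can have full rank. \citet{SY12} and \citet{ACLM26} approximate the shape of a tree from random quartet topologies, which a sparse sample of $D$ does not supply.

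After some preliminaries, we show in Section~\ref{sec:lp} that a single linear program removes the influence of all pendant edges. Section~\ref{sec:clusters} gives a tool for finding clusters, and in Section~\ref{sec:determining} we prove Theorem~\ref{thm:main} by subtracting the interior edges one at a time. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. The last section treats inexact distances and closes with some open questions.

\section{Preliminaries on trees and samples}\label{sec:prelim}

Throughout, $k$ is fixed, $n$ is large, and implied constants may depend on $k$. For $u\in\R^X$ and $A\subseteq X$ we write $u(A)=\sum_{x\in A}u(x)$. We denote the indicator vector of $A$ by $\one_A$, and that of $\{x\}$ by $\one_x$. The symbol $\|\cdot\|$ stands for the Euclidean norm or the operator norm.

Distinct edges of $T$ induce distinct splits, and any two sides are nested, are disjoint, or have union $X$ \citep{SS03}. Put $\chi_e(Y)=1$ if $Y$ meets both sides of the edge $e$, and $\chi_e(Y)=0$ otherwise. Then $D=\sum_e\omega(e)\chi_e$.

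We shall compare cardinalities with $n/k$, using weights to break ties. If $k\nmid n$, put $\mu(x)=k/n$ for all $x$. Otherwise put $\mu(x)=2k/(n+1)$ for one leaf and $\mu(x)=k/(n+1)$ for the others. Then $\mu(X)=k$, and $\mu(A)\ne1$ for all $A$. Call $A$ \emph{light} if $\mu(A)<1$ and \emph{heavy} otherwise. Light sets have at most $n/k$ elements, and heavy sets have at least $n/k$.

An edge $e$ is \emph{outer} if it has a light side. This side is then unique, and we denote it by $A_e$. The other edges are \emph{central}. Define
\begin{equation}\label{eq:hstar}
h^*(x)=\sum_{e\text{ outer},\ x\in A_e}\omega(e)+\frac1k\sum_{e\text{ central}}\omega(e)
\end{equation}
and
\[
\varphi_e(Y)=\begin{cases}|Y\cap A_e|-\chi_e(Y),&\text{if $e$ is outer},\\ 1-\chi_e(Y),&\text{if $e$ is central}.\end{cases}
\]
Each $\varphi_e$ is non-negative, and it vanishes identically if $e$ is pendant. For a set $F$ of interior edges put $R_F=\sum_{e\in F}\omega(e)\varphi_e$. If $F_0$ is the set of all interior edges, then
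\begin{equation}\label{eq:residual}
h^*(Y)-D(Y)=R_{F_0}(Y)\ge0\qquad\text{for all }Y\in\tbinom Xk.
\end{equation}

The \emph{blocks} of $F$ are the maximal sets among the singletons and the light sides of edges in $F$. The \emph{ends} of $F$ are the minimal sets among the sides of central edges in $F$, and $q$ denotes their number. A $k$-set $Y$ is \emph{tight} (for $F$) if $R_F(Y)=0$. Put $c_0=k^{-k}$.

\begin{lemma}\label{lem:structure}
Let $F$ be a set of interior edges.
\begin{itemize}
\item[(i)] The blocks partition $X$. Every block and every end is contained in or disjoint from each side of a central edge in $F$. The ends are pairwise disjoint, and $q=0$ or $2\le q\le k-1$.
\item[(ii)] A $k$-set is tight if and only if it meets every end and meets no block twice.
\item[(iii)] Suppose that $I\subseteq X$ is disjoint from at most $k-|I|$ ends, and let $Y$ be a uniformly random $k$-set containing $I$. With probability at least $c_0$, the set $Y$ meets every end and no element of $Y\setminus I$ shares a block with another element of $Y$.
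\end{itemize}
\end{lemma}

\begin{proof}
(i) Two light sets cannot cover $X$, so light sides are nested or disjoint. Let $S$ be a side of a central edge in $F$. Neither $S$ nor $X\setminus S$ is a proper subset of a block or an end, which gives the second claim and the disjointness of the ends. Both $S$ and $X\setminus S$ contain an end. Finally $q<k$, as the ends are heavy.

(ii) For outer $e$, we have $\varphi_e(Y)=0$ exactly when $|Y\cap A_e|\le1$. For central $e$, we have $\varphi_e(Y)=0$ exactly when $Y$ meets both sides.

(iii) Draw the elements of $Y\setminus I$ in turn. Require first one element from each end disjoint from $I$, and then elements from blocks not yet met. At every step there are at least $n/k$ choices.
\end{proof}

In the proof of Theorem~\ref{thm:main} we cut the sample into five \emph{batches} of size $\lfloor m/5\rfloor$, and we take $C$ as large as required. An event is \emph{likely} if it fails with probability $O(n^{-3})$. A family of $k$-sets is \emph{visible} if it forms a fraction $\Omega(r/n^2)$ of $\binom Xk$. A batch misses a given visible family with probability at most $n^{-5}$, so it is likely to meet each of $n^2$ given visible families. We shall use two sufficient conditions for visibility:
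\begin{itemize}
\item[(V1)] for some leaf, the family contains a constant fraction of the $k$-sets through that leaf;
\item[(V2)] for each of $r-1$ distinct pairs of leaves, it contains a constant fraction of the $k$-sets through that pair.
\end{itemize}

We also need the matrix Bernstein inequality \citep[Theorem~1.6]{Tro12}. If $Z_i$ are independent random $a\times b$ matrices with $\|Z_i\|\le B$, and both $\|\sum\E Z_iZ_i^{\top}\|$ and $\|\sum\E Z_i^{\top}Z_i\|$ are at most $v$, then
\begin{equation}\label{eq:bernstein}
\Pr\Bigl(\bigl\|\textstyle\sum(Z_i-\E Z_i)\bigr\|\ge t\Bigr)\le(a+b)\exp\Bigl(-\dfrac{t^2}{2v+4Bt/3}\Bigr).
\end{equation}

\section{Removing the pendant edges}\label{sec:lp}

In this section we compute $h^*$. For $k=2$, it is the distance to a weighted centroid of $T$, and the program below is the dual of a fractional matching problem. For complete data the link between matchings and medians is known \citep[see][]{TM98}. Our use of expansion and sorted dual variables is close to an argument of \citet{DK17}.

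\begin{lemma}\label{lem:lp}
It is likely that $h^*$ is the unique optimal solution of the linear program
\[
\text{minimize }\langle\mu,h\rangle\quad\text{subject to }h(Y)\ge D(Y)\text{ for all $Y$ in the first batch}.
\]
\end{lemma}

\begin{proof}
Blocks, ends and tightness refer to $F_0$. The ends and the rest of $X$ form at most $k$ \emph{zones}. Starting with the blocks, repeatedly merge two sets in the same zone whose union is light, and call the final sets \emph{groups}. Each zone contains at most one group of weight at most $1/2$, so there are at most $3k$ groups.

Put $K=12k^2$. Among the $3k+1$ integers $(2K)^i\lfloor n/(4k^2(2K)^{3k})\rfloor$, $0\le i\le3k$, there is one, say $t$, such that every group is either \emph{small}, with at most $t$ elements, or \emph{big}, with at least $2Kt$ elements. Note that $t=\Omega(n)$ and $t\le n/(4k^2)$. Call a tuple $(G_1,\dots,G_k)$ of distinct groups \emph{admissible} if every end contains one of them and $G_2,\dots,G_k$ are big. All its transversals are tight.

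The batch is likely to have the following two properties.
\begin{itemize}
\item[(E1)] For every admissible tuple, every $S\subseteq G_1$ with $1\le|S|\le t$ and every $U\subseteq X$ with $|U|\le K|S|$, it contains a transversal of $S,G_2\setminus U,\dots,G_k\setminus U$.
\item[(E2)] It contains a transversal of any $k$ disjoint sets of size $t$.
\end{itemize}
Indeed, for $|S|=j$ there are $O((n+1)^{(K+1)j})$ cases in (E1), each failing with probability $\exp(-\Omega(mj/n))$. There are at most $2^{kn}$ cases in (E2), each failing with probability $\exp(-\Omega(m))$. As $m\ge2Cn\ln n$, a union bound applies.

Assume (E1) and (E2). By \eqref{eq:residual}, $h^*$ is feasible. Let $h=h^*+u$ be feasible with $\langle\mu,u\rangle\le0$. Then $u(Y)\ge0$ for each tight $Y$ in the batch, and we must show that $u=0$.

For a small group $G$ put $Z_G=G$. For a big group let $Z_G$ consist of $t$ elements of $G$ with the smallest values of $u$, and let $a_G$ be the largest of these values. The union $Z$ of the sets $Z_G$ has at most $3kt<n/k$ elements and is therefore light. Consider the polytope $\Pi$ of all $y\in\R^X$ with $y(X)=k$ and
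\[
y\ge0,\qquad y(G)\le1\ \text{for all groups }G,\qquad y(Q)\ge1\ \text{for all ends }Q,\qquad y(Z)\le1.
\]
The incidence matrix of a union of two laminar families is totally unimodular \citep[Theorem~41.11]{Sch03}, so the vertices of $\Pi$ are indicator vectors of $k$-sets. The vector $\mu$ lies in $\Pi$ and satisfies all the inequalities strictly.

In particular, every element of $Z_G$ occurs in some vertex, whose other elements lie outside $Z$ and hence in big groups. So every group $G$ is the first entry of an admissible tuple, and we can define
\[
b_G=\max\{-a_{G_2}-\dots-a_{G_k}:(G,G_2,\dots,G_k)\text{ is admissible}\}.
\]
Let $\tilde u$ equal $b_G$ on $Z_G$ and $a_G$ on $G\setminus Z_G$. Then $\tilde u(Y)\ge0$ for every vertex $\one_Y$ of $\Pi$. If $Y$ meets $Z$, this holds by the definition of $b_G$. Otherwise, (E2) gives a transversal $Y'$ of the sets $Z_G$ with $G\cap Y\neq\emptyset$, and $\tilde u(Y)\ge u(Y')\ge0$. Since $\mu$ is an interior point of $\Pi$ within the hyperplane $y(X)=k$, which spans $\R^X$, we conclude that
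\begin{equation}\label{eq:interior}
\langle\mu,\tilde u\rangle\ge0,\quad\text{with equality only if }\tilde u=0.
\end{equation}

Let $v$ equal $u-\tilde u$ outside $Z$ and $0$ on $Z$. Write its values as $v_1\ge\dots\ge v_n\ge0$, and put $V=v(X)$. On a big group $G$ we have $u\le a_G+v$. Now fix any group $G$ and $1\le j\le|Z_G|$. Apply (E1) to a tuple attaining $b_G$, with $S$ formed by the $j$ elements of $G$ with smallest $u$, and $U$ by the $Kj$ elements of $X$ with largest $v$. This shows that the $j$-th smallest value of $u$ on $G$ is at least $b_G-(k-1)v_{Kj}$. As $\sum_jv_{Kj}\le V/K$, we get
\[
\sum_{x\in Z}\max\{\tilde u(x)-u(x),0\}\le 3k^2V/K=V/4.
\]
All values of $\mu$ lie between $\mu_0=\min_x\mu(x)$ and $2\mu_0$. Hence
\[
0\ge\langle\mu,u\rangle\ge\langle\mu,\tilde u\rangle+\mu_0V-2\mu_0V/4.
\]
By \eqref{eq:interior} this forces $V=0$ and $\tilde u=0$. Then $u\ge\tilde u=0$, and $\langle\mu,u\rangle\le0$ gives $u=0$.
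\end{proof}

\section{Finding hidden clusters}\label{sec:clusters}

Once $h^*$ is known, we can tell which sampled sets are tight. For $k\ge3$, however, a set that is not tight does not show which of its elements are responsible. The two lemmas in this section deal with this difficulty. Applying an estimated matrix to an independent column, and then correcting the result by a vote, are familiar steps in work on planted partitions \citep{McS01,ABH16}. Here we bound the column norms of the estimate, which allows us to handle any number of clusters of any sizes.

Let $f:\binom Xk\to\{0,1\}$ be a fixed map whose values are known on batches two to four. Define a symmetric matrix $P$ by $P(x,x)=1$ and
\[
P(x,y)=\Pr\bigl(f(Y)=1\mid x,y\in Y\bigr)\qquad(x\ne y),
\]
where $Y$ is uniformly random. The constant $C$ may depend on the constants $\eta$ and $c$ below.

\begin{lemma}\label{lem:columns}
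Fix $0<\eta<1$. Given an upper bound $\sigma\ge r$ on the row sums of $P$, one can compute in polynomial time vectors $z_x$, $x\in X$, for which it is likely that
\[
\|z_x-P^2\one_x\|\le\eta\sigma^{3/2}\qquad\text{for all }x\in X.
\]
Only the second and third batches are used.
\end{lemma}

\begin{proof}
Let $\lambda$ be the expected number of sets in a batch that contain a given pair, so that $\lambda\sigma=\Omega(C\ln n)$. Put $W_Y=\one_Y\one_Y^{\top}-\operatorname{diag}(\one_Y)$ and
\[
P_i=I+\lambda^{-1}\sum_{Y\text{ in batch }i}f(Y)W_Y.
\]
Then $\E P_i=P$. For each $x$, the expected number of sets $Y$ in a batch with $x\in Y$ and $f(Y)=1$ is at most $\lambda\sigma/(k-1)$. Since $W_Y^2\preceq(k-1)^2\operatorname{diag}(\one_Y)$, we may apply \eqref{eq:bernstein} with $B=k/\lambda$ and $v=k\sigma/\lambda$. So it is likely that $\|P_2-P\|\le\eta\sigma/10$.

Now find a matrix $M$ with
\[
\|M-P_2\|\le\eta\sigma/5\qquad\text{and}\qquad\|M\one_y\|\le2\sqrt\sigma\ \text{ for all }y\in X.
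\]
The columns of $P$ have norm at most $\sqrt\sigma$. Thus these constraints define a bounded convex set that contains a Euclidean ball of radius $\eta/10$ around $P$, and the ellipsoid method finds such an $M$ in polynomial time \citep{GLS88}.

Put $z_x=MP_3\one_x$, and condition on $M$. The mean $MP\one_x$ is within distance $3\eta\sigma^{3/2}/10$ of $P^2\one_x$. The random summands $\lambda^{-1}f(Y)MW_Y\one_x$ have norm at most $B=2(k-1)\sqrt\sigma/\lambda$, and they vanish unless $x\in Y$ and $f(Y)=1$. So \eqref{eq:bernstein} applies with $v=4k\sigma^2/\lambda$. A deviation of $\eta\sigma^{3/2}/2$ from the mean therefore has probability at most $(n+1)\exp(-\Omega(\eta^2\lambda\sigma))$, as required.
\end{proof}

\begin{lemma}\label{lem:list}
Fix $0<c<1$. One can compute in polynomial time a list of at most $n^2$ subsets of $X$ that is likely to contain any given set $A$ with $|A|\ge r$ such that
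\begin{itemize}
\item[(a)] $f$ is invariant under permutations of $A$, and $f(Y)=1$ whenever $|Y\cap A|\ge2$;
\item[(b)] $P(x,y)\le1-c$ for all $x\in A$ and $y\notin A$;
\item[(c)] all row sums of $P$ are at most $|A|/c$.
\end{itemize}
\end{lemma}

\begin{proof}
We produce at most one set for each $x\in X$ and each integer $s$ with $r\le s\le n$, abandoning any computation that exceeds its time bound. Consider the case $x\in A$, $s=|A|$. Apply Lemma~\ref{lem:columns} with $\sigma=s/c$ and $\eta=c^4/13$, and put
\[
A'=\{y\in X:\|z_y-z_x\|\le2\eta\sigma^{3/2}\}.
\]
By (a), the columns of $P$ indexed by $A$ coincide, so $A\subseteq A'$. Suppose that $S=A'\setminus A$ has at least $cs/8$ elements, and let $u=\one_A/s-\one_S/|S|$. Then $\|P^2u\|\le4\eta\sigma^{3/2}$ and $\|u\|\le3/\sqrt{cs}$. By (a) and (b), the entries of $Pu$ on $A$ are at least $c$. Hence
\[
c^2s\le\|Pu\|^2=\langle u,P^2u\rangle\le12\eta s/c^2<c^2s,
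\]
a contradiction. So $|S|<cs/8$.

It follows that $(P\one_{A'})(y)$ is at least $s$ for $y\in A$, and at most $(1-7c/8)s$ for $y\notin A$. The fourth batch is independent of $A'$. By \eqref{eq:bernstein} with $B=k/\lambda$ and $v=k\sigma/\lambda$, it is likely that all entries of $(P_4-P)\one_{A'}$ have absolute value at most $cs/4$. Then $A=\{y:(P_4\one_{A'})(y)\ge(1-c/2)s\}$, and this is the set that we list.
\end{proof}

\section{Determining trees}\label{sec:determining}

We now prove Theorem~\ref{thm:main}. Let $\delta\le\min\{c_0,1/(4k^2)\}$ be a positive constant that depends only on $k$ and will be fixed in Step~3 below. We may assume that $r\le\delta n$. Otherwise we increase $C$, compute the $\lfloor\delta n\rfloor$-skeleton and contract it further.

The next lemma finds one edge. Removing the clusters of a planted partition one at a time is also the approach of \citet{MPZ23}. In our setting the order needs care, because a central edge can be hidden by large blocks and a block can be hidden by central edges. Fix a linear order on the subsets of $X$ to break ties.

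\begin{lemma}\label{lem:round}
Let $F$ be a fixed set of interior edges, and suppose that $R_F$ is known on the sample. There is a polynomial-time procedure that is likely to behave as follows. If $F$ has no edge of size at least $r$, it reports this. Otherwise it returns the split and the weight of such an edge $e$, where $e$ depends only on $T$ and $F$.
\end{lemma}

\begin{proof}
Suppose that $q=k-1$ and that the set $N$ of leaves outside the ends is non-empty. In this case the \emph{cells} are $N$ and the blocks inside the ends, and we call $N$ \emph{exceptional}. The tight sets meeting $N$ are then precisely the transversals of $N$ and the ends. In all other cases the cells are the blocks. By Lemma~\ref{lem:structure}, no tight set meets a cell twice, and tightness is invariant under permutations of a cell. Two leaves in different cells miss at most $k-2$ ends, so at least a fraction $c_0$ of the $k$-sets through them are tight. Call a cell \emph{large} if it has at least $\delta n$ elements.

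We refer to the sets in the fifth batch as \emph{test sets}. They are independent of all the lists computed below.

\smallskip\noindent\emph{Step 1: finding cells.}
Apply Lemma~\ref{lem:list}, with $c=\delta$, to the indicator $f$ of the sets that are not tight. Every large cell satisfies (a)--(c). If $q=0$, then so does every block of maximum size $s$, provided that $s\ge r$. Indeed, in this case $P(x,y)\le2k^2s/n$ for $x,y$ in different blocks, and so the row sums are at most $3k^2s$.

Keep a listed set $S$ if $|S|\ge r$ and no tight test set meets $S$ twice. If $S$ is not contained in a cell, then it contains at least $|S|-1$ pairs from different cells, and it is discarded by (V2). So every kept set lies in a cell, and the maximal kept sets of size at least $\delta n$ are exactly the large cells. If $q=0$ and some block has at least $r$ elements, then the first block of maximum size is the first kept set of maximum size.

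\smallskip\noindent\emph{Step 2: recognizing the exceptional cell.}
This step is needed only for $k\ge3$. For each large cell $A$, call a set \emph{$A$-tight} if it is tight and meets $A$. Apply Lemma~\ref{lem:list}, with $c=\delta^k$, to the indicator of the sets that are not $A$-tight. Keep the listed heavy sets $S\subseteq X\setminus A$ that no $A$-tight test set meets twice. We claim that these cover $X\setminus A$ if and only if $A$ is exceptional.

If $A$ is exceptional, then the $A$-tight sets are the transversals of a partition of $X$ into $k$ parts of size at least $\delta n$. So every end satisfies (a)--(c) and is kept.

Otherwise $A$ is a block. Choose a block $B$ inside an end disjoint from $A$, or any block $B\ne A$ if $q=0$. For $x\in A$, $y\in B$ and $z\notin A\cup B$, the set $\{x,y,z\}$ misses at most $k-3$ ends, since $A$ lies in an end or $q\le k-2$. By Lemma~\ref{lem:structure}(iii), at least a fraction $\delta c_0$ of the $k$-sets through $y$ and $z$ are $A$-tight. A heavy set $S\subseteq X\setminus A$ that meets $B$ is not contained in $B$, so it contains at least $|S|-1\ge r-1$ such pairs $y,z$. By (V2) it is discarded. Hence $B$ is not covered, which proves the claim.

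If there is a large cell that is not exceptional, let $e$ be the edge whose light side is the first such cell, and go to Step~5.

\smallskip\noindent\emph{Step 3: finding ends.}
Now all blocks inside ends, and all blocks if $q=0$, have fewer than $\delta n$ elements. Let $f$ be the indicator of the tight sets, and put $\theta=c_0^2/(4k^2)$. Apply Lemma~\ref{lem:columns} with $\sigma=n$ and $\eta=\theta/4$, and list the sets
\[
S_x=\{y\in X:\|z_y-z_x\|\le\theta n^{3/2}\},\qquad x\in X.
\]
We claim that $S_x=Q$ whenever $x$ lies in an end $Q$. In proving this, implied constants do not depend on $\delta$.

Let $x,y,z$ be distinct, with $z$ outside the block of $x$, and suppose that any end containing $y$ also contains $x$ or $z$. Let $W$ be a random $(k-2)$-subset of the other leaves. If $\{y,z\}\cup W$ is tight and $W$ avoids the block of $x$, then $\{x,z\}\cup W$ is tight. Therefore
\begin{equation}\label{eq:replace}
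P(x,z)\ge P(y,z)-O(\delta).
\end{equation}
Suppose in addition that $y\notin Q$ and that $z$ lies in an end $Q'\ne Q$. With probability at least $c_0-O(\delta)$, the set $W$ lies in the ends other than $Q$, meets all ends other than $Q$ and $Q'$, and is such that $\{x,z\}\cup W$ meets no block twice. Then $\{x,z\}\cup W$ is tight, whereas $\{y,z\}\cup W$ misses $Q$. So in this case
\begin{equation}\label{eq:gain}
P(x,z)\ge P(y,z)+c_0-O(\delta).
\end{equation}

Put $u=\one_x-\one_y$. If $y\in Q$, then \eqref{eq:replace} holds in both directions for all but $2\delta n$ leaves $z$. As $\|P\|\le n$, this gives
\begin{equation}\label{eq:same}
\|Pu\|=O(\sqrt{\delta n})\qquad\text{and}\qquad\|P^2u\|=O(\sqrt\delta)\,n^{3/2}.
\end{equation}
Now let $y\notin Q$. For any leaf $w$ in an end $Q''$, the first part of \eqref{eq:same} lets us replace $P\one_w$ by $P\one_{Q''}/|Q''|$ with an error of norm $O(\sqrt{\delta n})$. Since $\|Pu\|\le\sqrt n$, we get
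\begin{equation}\label{eq:inner}
|\langle Pu,P\one_w\rangle|\le\|P^2u\|\sqrt{k/n}+O(\sqrt\delta\,n).
\end{equation}
If $y$ lies in an end $Q'$, then \eqref{eq:gain} for $z\in Q'\setminus\{y\}$ yields
\[
\langle Pu,P\one_x\rangle-\langle Pu,P\one_y\rangle=\|Pu\|^2\ge c_0^2n/k-O(\delta n).
\]
If $y$ lies in no end, then \eqref{eq:replace} holds for all but $\delta n+1$ leaves $z$, and \eqref{eq:gain} holds on any end $Q'\ne Q$. Hence $\langle Pu,P\one_x\rangle\ge c_0^2n/k-O(\delta n)$. In both cases \eqref{eq:inner} implies
\begin{equation}\label{eq:different}
\|P^2u\|\ge\bigl(2\theta-O(\sqrt\delta)\bigr)n^{3/2}.
\end{equation}
We fix $\delta$ so that the terms $O(\sqrt\delta)$ in \eqref{eq:same} and \eqref{eq:different} are less than $\theta/2$. Since $z_x-z_y$ is within distance $\theta n^{3/2}/2$ of $P^2u$, the claim follows.

Keep a listed set $S$ if $|S|\le n/2$ and every tight test set meets $S$. If $q=0$, then a constant fraction of all $k$-sets are tight and avoid $S$, so nothing is kept. If $q\ge2$, then the ends of minimum size are kept. Let $S$ be any other listed set of at most that size. It contains no end, and it contains more than half of at most one end. Choose an end $Q$ such that $S$ contains at most half of every other end, and fix $y\in Q\setminus S$. Draw $k-1$ further leaves from the other ends, meeting each of them, avoiding $S$ and using distinct blocks. Each draw succeeds with probability at least $1/(2k)-k\delta\ge1/(4k)$, and the result is a tight set disjoint from $S$. By (V1), $S$ is discarded.

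So, if anything is kept, the first kept set of minimum size is the first end of minimum size. Let $e$ be the central edge with this side, and go to Step~5.

\smallskip\noindent\emph{Step 4: finding small blocks.}
At this point we know that $q=0$. If Step~1 kept no set, then all blocks have fewer than $r$ elements, and we report that $F$ has no edge of size at least $r$. Otherwise Step~1 provides the first block of maximum size, and we let $e$ be the edge with this light side.

\smallskip\noindent\emph{Step 5: finding the weight.}
In each case $e$ has size at least $r$, and we know $\varphi_e$. We return the minimum of $R_F(Y)/\varphi_e(Y)$ over the test sets with $\varphi_e(Y)>0$. Each ratio is at least $\omega(e)$, with equality if $Y$ is tight for $F\setminus\{e\}$. It remains to show that the sets giving equality form a visible family.

Suppose that $e$ is outer. Then $A_e$ is a cell that is not exceptional, so it misses at most $k-2$ ends. At least $|A_e|-1$ pairs in $A_e$ lie in different blocks of $F\setminus\{e\}$. Applying Lemma~\ref{lem:structure}(iii) for $F$ to each of these pairs gives (V2).

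Suppose that $e$ is central, with the end $Q$ as a side. Consider the sides of central edges in $F\setminus\{e\}$ that contain no end of $F$ other than $Q$. They contain $Q$ properly and avoid the other ends, so they form a chain. Choose $y\notin Q$ in the smallest of them, or in another end if there are none. Draw $k-1$ further leaves from the ends other than $Q$, meeting each of them and always using a new block. This succeeds with constant probability, and the resulting set misses $Q$ and is tight for $F\setminus\{e\}$. Thus (V1) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lp} and \eqref{eq:residual}, we obtain $h^*$ and the values of $R_{F_0}$ on the sample. Whenever Lemma~\ref{lem:round} returns an edge $e$ of $F_i$, we put $F_{i+1}=F_i\setminus\{e\}$ and compute $R_{F_{i+1}}=R_{F_i}-\omega(e)\varphi_e$ on the sample.

The sequence $F_0,F_1,\dots$ of a correct run depends only on $T$, and it has at most $n$ terms. We may therefore use the same sample in every round, and a union bound over this fixed sequence shows that the run fails with probability $O(n^{-2})$. At the end we know exactly the edges of size at least $r$, with their weights. Subtracting their contributions from \eqref{eq:hstar} leaves the pendant weights of the $r$-skeleton.
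\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

In this section implied constants may also depend on $\eps$. For the upper bound, a small part of the sample gives a coarse skeleton. This skeleton tells us which pair of leaves in a sampled set carries new information, and we can then finish by single linkage, as in \citet{Eri12}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
For a sufficiently large constant integer $L$, Theorem~\ref{thm:main} gives the $Lr$-skeleton from the first $\lfloor\eps m^*/2\rfloor$ sampled sets. Let $D'$ be its $k$-dissimilarity, and let $F$ be the set of interior edges of $T$ of size less than $Lr$. These edges are outer, and $D'-D=R_F$.

Call the set of leaves adjacent to an interior vertex of this skeleton a \emph{fibre}. Each $A_e$ with $e\in F$ lies in a fibre. Every contracted subtree of $T$ has a vertex that lies on the larger side of all its edges, and the corresponding fibre is a union of sides of size less than $Lr$ of edges at that vertex. So for $k\ge3$ all fibres have size $o(n)$.

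For distinct leaves put $g(x,y)=\sum\{\omega(e):e\in F,\ x,y\in A_e\}$. If $x,y$ is the only pair in $Y$ that lies in a common fibre, then $R_F(Y)$ equals $g(x,y)$ for $k\ge3$ and $2g(x,y)$ for $k=2$. Call the pair \emph{measured} if the rest of the sample contains such a $Y$. A random $k$-set measures a given pair in a fibre with probability $(1-o(1))k(k-1)/n^2$, and it measures at most one pair. With $\gamma=\eps/3$, any $j$ such pairs are therefore all unmeasured with probability at most
\[
n^{-(1+\gamma)j/(r-1)}.
\]

Let $\mathcal A$ be the laminar family of the sets $A_e$ with $e\in F$ and $|A_e|\ge r$. We claim that, with probability $1-o(1)$, the measured pairs form a connected graph on each member of $\mathcal A$. For a minimal member with $a$ elements, the probability of failure is at most
\[
\sum_{1\le j\le a/2}\binom aj\,n^{-(1+\gamma)j(a-j)/(a-1)}.
\]
The terms with $j=1$ or $j\le\gamma a/4$ are at most $(an^{-1-\gamma/2})^j$. The others have $j\ge2$ and are at most $(12\gamma^{-1}n^{-(1+\gamma)/2})^j$. So the sum is $O(an^{-1-\gamma/2})$. As the minimal members are disjoint, their total contribution is $O(n^{-\gamma/2})$.

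Partition every other member $A$ into the maximal members of $\mathcal A$ properly contained in $A$ and singletons, and distinguish one part of size at least $r$. Each remaining part is joined to the distinguished one by a measured pair, except with probability at most $n^{-1-\gamma}$. There are at most $2n$ parts altogether, so the claim follows by induction on $|A|$.

For $\tau>0$, the relation ``$x=y$ or $g(x,y)\ge\tau$'' is an equivalence relation. Its classes with more than one element are sets $A_e$, $e\in F$, and each $A_e$ is a class for an interval of values $\tau$ of length $\omega(e)$. By the claim, the classes with at least $r$ elements are exactly the components with at least $r$ elements of the graph of measured pairs with $g\ge\tau$. Sorting the measured values thus gives all members of $\mathcal A$ and their weights. We insert these edges into the $Lr$-skeleton and reduce the pendant weights accordingly.
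\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Put $b=1+\lfloor\eps(r-1)\rfloor$ and $a=r-1+b<n/2$. Choose $\lfloor n/(2a)\rfloor$ disjoint \emph{clades} of $a$ leaves, and call $b$ leaves in each clade \emph{movable}. There are $\Omega(n)$ movable leaves.

We build a random binary tree. In each clade, the $r-1$ other leaves form a fixed rooted binary tree, which hangs from a fixed remainder of the tree by a path of length $1$. Each movable leaf $x$ of the clade is attached to this path at distance $\tau_x$ from its upper end, by a pendant edge of weight $2-\tau_x$. The numbers $\tau_x$ are independent and uniform on pairwise disjoint sets of $n$ rationals in $(0,1)$. The edges of the path above $x$ have size at least $r$, so the $r$-skeleton determines $\tau_x$.

Call a movable leaf $x$ \emph{isolated} if no sampled set contains both $x$ and another leaf of its clade. The sampled values then do not depend on $\tau_x$. Hence, given that some leaf is isolated, any method succeeds with probability at most $1/n$. By averaging over the tree, it suffices to show that the number $J$ of isolated leaves is positive with probability $1-o(1)$.

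Let $p$ be the probability that a random $k$-set contains a given movable leaf and another leaf of its clade. Then $p\le k/n$ and $p\le(a-1)k(k-1)/(n(n-1))$. Since $a-1\le(1+\eps)(r-1)$, we have $mp\le(1-\eps^2+o(1))\ln n$, and so
\[
\E J=\Omega(n)(1-p)^m\ge n^{\eps^2-o(1)}.
\]
Let $p'$ be the probability that a random $k$-set has this property for two given movable leaves at once. Both are isolated with probability
\[
(1-2p+p')^m\le(1-p)^{2m}\exp(2mp').
\]
For leaves in different clades $p'=O(r/n^3)$, so $mp'=o(1)$. For leaves in the same clade $p'=O(n^{-2})$, so $mp'=o(1)$ if $r>\ln^2n$. If $r\le\ln^2n$, then pairs in the same clade contribute at most $a\,\E J=o((\E J)^2)$ to $\E J^2$. Thus $\E J^2\le(1+o(1))(\E J)^2$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{2-dissimilarities}\label{sec:two}

For $k=2$ the tools of Sections~\ref{sec:clusters} and~\ref{sec:determining} are not needed, and the method tolerates inexact data. Let $d$ be the path metric of $(T,\omega)$. Let $\tilde d:\binom X2\to\R$ be any fixed map that differs from $d$ by at most $\xi\ge0$ on each pair.

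\begin{theorem}\label{thm:noise}
There are an absolute constant $C$ and a polynomial-time algorithm with the following property. Let $n$ be sufficiently large and $2\le r\le n/2$. Given the values of $\tilde d$ on $m\ge Cn^2\ln n/r$ random pairs, the algorithm returns, with probability at least $1-1/n$, a tree metric $d'$ such that
\[
|d'(x,y)-d(x,y)|\le C\xi\qquad\text{whenever $x$ and $y$ are not $r$-close}.
\]
If $\xi=0$, then $d'$ also agrees with all sampled values. The algorithm uses neither $r$ nor $\xi$.
\end{theorem}

In particular, the completion problem of \citet{FKW95} can be solved in polynomial time, with high probability, on $Cn\ln n$ or more random entries of any tree metric, for a suitable constant $C$.

\begin{proof}
Cut the sample into two halves. The algorithm has three steps, the last of which is the classical Farris transform \citep[see][]{SS03} followed by single linkage.
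\begin{enumerate}
\item Minimize $h(X)$ subject to $h(x)+h(y)\ge\tilde d(x,y)$ for all pairs in the first half.
\item For each $x$, let $h'(x)$ be the 95th percentile of the numbers $\tilde d(x,y)-h(y)$, taken over the pairs $\{x,y\}$ in the second half.
\item Give each sampled pair the weight $\tilde g(x,y)=(h'(x)+h'(y)-\tilde d(x,y))/2$. For all distinct $x,y$, let $\hat g(x,y)$ be the maximum, over paths of sampled pairs from $x$ to $y$, of the least weight on the path. Form the tree that induces $h'(x)+h'(y)-2\hat g(x,y)$, and replace any negative pendant weight by $0$.
\end{enumerate}
The tree in the third step is the single-linkage tree of $\hat g$. Its interior weights are differences of levels, and the pendant weight at $x$ is $h'(x)-\max_y\hat g(x,y)$.

Regard the edges of $T$ as segments. A point $c$ of $T$ other than a leaf partitions $X$ into \emph{branches}, and only $O(n)$ partitions arise in this way. A pair \emph{crosses} $c$ if it meets two branches. Call $c$ \emph{balanced} if no branch has more than $9n/10$ leaves, and call a branch \emph{wide} if it has at least $n/10$. A centroid is balanced. Moreover, an edge leading from a balanced point into a wide branch consists of balanced points. Put $\beta=1/1000$. As for (E1) and (E2), the first half is likely to have these properties:
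\begin{itemize}
\item[(F1)] It contains a pair joining any two disjoint sets of size at least $\beta n$.
\item[(F2)] For all $c$ and all $S,U\subseteq X$ with $|U|<2|S|$: if at least $n|S|/40$ pairs crossing $c$ join $S$ to $X\setminus U$, then it contains one of them.
\end{itemize}

Let $h$ be any feasible solution in the first step, and put $u_c(x)=h(x)+\xi/2-d(x,c)$. For each pair in the first half that crosses $c$ we have
\begin{equation}\label{eq:cross}
u_c(x)+u_c(y)\ge0.
\end{equation}
We claim that there is a balanced $c$ at which every wide branch contains fewer than $\beta n$ leaves with $u_c<0$. Suppose not. Subdivide the interior edges at the finitely many points $c$ where some $u_c(x)$ vanishes. Start at a centroid, and repeatedly move along one segment into a wide branch that violates the claim. As $T$ is a finite tree, some segment is traversed in both directions. No $u_c(x)$ changes sign inside this segment. So at its midpoint both branches contain at least $\beta n$ leaves with $u_c<0$, contrary to (F1) and \eqref{eq:cross}.

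Fix such a point $c$, and put $u=u_c$ and $N=\{x:u(x)<0\}$. Every branch contains fewer than $n/10$ elements of $N$. Thus $|N|<n/10+2\beta n<n/8$, since otherwise we could divide the branches into two families, each containing $\beta n$ elements of $N$, contrary to (F1) and \eqref{eq:cross}.

Let $S\subseteq N$, and let $U$ be the set of leaves joined to $S$ by crossing pairs in the first half. Suppose that $|U|<2|S|$. If $|S|\le n/40$, then every $x\in S$ forms a crossing pair with at least $n/20$ leaves outside $U$. If $|S|>n/40$, then at most $10\beta n<|S|/2$ elements of $S$ lie in wide branches, and each of the others forms a crossing pair with at least $n/2$ leaves outside $U$. Both cases contradict (F2), so $|U|\ge2|S|$. By Hall's theorem and \eqref{eq:cross}, we can assign to each $x\in N$ two leaves $y$ with $u(y)\ge-u(x)$, using no leaf twice. Hence $u(X\setminus N)\ge-2u(N)$, that is,
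\[
\sum_{x\in X}|u(x)|\le3u(X).
\]

In particular, the linear program is bounded. Now let $h$ be the optimal solution found by the algorithm. Since $d(\cdot,c)+\xi/2$ is feasible, we have $u(X)\le n\xi$. So $|u(y)|\le300\xi$ for all but at most $n/100$ leaves $y$. Put
\[
g(x,y)=\bigl(d(x,c)+d(y,c)-d(x,y)\bigr)/2,
\]
which is non-negative and vanishes on crossing pairs. If $|u(y)|\le300\xi$, then $\tilde d(x,y)-h(y)$ is within $302\xi$ of $d(x,c)-2g(x,y)$. Each $x$ lies in at least $n/10$ crossing pairs, and the second half is independent of $h$ and $c$. By Chernoff's bound it is likely that, for every $x$, fewer than $2\%$ of the numbers in the second step exceed $d(x,c)+302\xi$, and more than $8\%$ are at least $d(x,c)-302\xi$. Consequently
\[
|h'(x)-d(x,c)|\le302\xi\qquad\text{and}\qquad|\tilde g-g|\le303\xi.
\]

As $g(x,z)\ge\min\{g(x,y),g(y,z)\}$, we have $\hat g\le g+303\xi$. A union bound over cuts shows that the sampled pairs are likely to form a connected graph on $X$ and on every side with at least $r$ elements. Suppose that $x$ and $y$ are not $r$-close. If they cross $c$, put $A=X$. Otherwise let $A$ be the set of leaves beyond the vertex at which the paths from $c$ to $x$ and $y$ part; this is a side containing $x$ and $y$, so $|A|\ge r$. In both cases $g\ge g(x,y)$ on all pairs in $A$. Hence $\hat g(x,y)\ge g(x,y)-303\xi$, and
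\[
|h'(x)+h'(y)-2\hat g(x,y)-d(x,y)|\le1210\xi.
\]
Since $g(x,y)\le d(x,c)$, all pendant weights are at least $-605\xi$. Replacing the negative ones by $0$ changes each distance by at most another $1210\xi$. Finally, if $\xi=0$, then $\hat g=g$ on the sampled pairs, so their distances are reproduced exactly.
\end{proof}

Three questions remain open. First, we have not proved a version of Theorem~\ref{thm:noise} for $k\ge3$. The proof of Lemma~\ref{lem:round} uses exact tightness, and errors could accumulate over the rounds. Second, for $k\ge3$ we do not know whether the degree condition in Theorem~\ref{thm:sharp}(i) can be dropped, although by Theorem~\ref{thm:main} it affects the threshold by at most a constant factor. Third, our constants grow quickly with $k$, and it would be interesting to know what happens when $k$ grows with $n$.

\begin{thebibliography}{99}

\bibitem[Abbe et~al.(2016)]{ABH16}
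E.~Abbe, A.~S. Bandeira and G.~Hall (2016), Exact recovery in the stochastic block model, \emph{IEEE Transactions on Information Theory} 62, 471--487.

\bibitem[Arvanitakis et~al.(2026)]{ACLM26}
D.~Arvanitakis, V.~Chatziafratis, Y.~Luo and K.~Makarychev (2026), Optimal phylogenetic reconstruction from sampled quartets, arXiv:2604.17461.

\bibitem[Baldisserri and Rubei(2015)]{BR15}
A.~Baldisserri and E.~Rubei (2015), A characterization of dissimilarity families of trees, arXiv:1512.08496.

\bibitem[Bernstein(2017)]{Ber17}
D.~I. Bernstein (2017), Completion of tree metrics and rank 2 matrices, \emph{Linear Algebra and its Applications} 533, 1--13.

\bibitem[Cand\`es and Recht(2009)]{CR09}
E.~J. Cand\`es and B.~Recht (2009), Exact matrix completion via convex optimization, \emph{Foundations of Computational Mathematics} 9, 717--772.

\bibitem[Criscuolo and Gascuel(2008)]{CG08}
A.~Criscuolo and O.~Gascuel (2008), Fast NJ-like algorithms to deal with incomplete distance matrices, \emph{BMC Bioinformatics} 9, 166.

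\bibitem[Devlin and Kahn(2017)]{DK17}
P.~Devlin and J.~Kahn (2017), Perfect fractional matchings in $k$-out hypergraphs, \emph{Electronic Journal of Combinatorics} 24(3).

\bibitem[Dress et~al.(2012)]{DHS12}
A.~W.~M. Dress, K.~T. Huber and M.~Steel (2012), `Lassoing' a phylogenetic tree I: Basic properties, shellings, and covers, \emph{Journal of Mathematical Biology} 65, 77--105.

\bibitem[Eriksson(2012)]{Eri12}
B.~Eriksson (2012), Hierarchical clustering using randomly selected similarities, arXiv:1207.4748.

\bibitem[Farach et~al.(1995)]{FKW95}
M.~Farach, S.~Kannan and T.~Warnow (1995), A robust model for finding optimal evolutionary trees, \emph{Algorithmica} 13, 155--179.

\bibitem[Gr\"otschel et~al.(1988)]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver (1988), \emph{Geometric Algorithms and Combinatorial Optimization}, Springer.

\bibitem[Herrmann et~al.(2012)]{HHMS12}
S.~Herrmann, K.~T. Huber, V.~Moulton and A.~Spillner (2012), Recognizing treelike $k$-dissimilarities, arXiv:1206.1374.

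\bibitem[Kettleborough et~al.(2015)]{KDRH15}
G.~Kettleborough, J.~Dicks, I.~N. Roberts and K.~T. Huber (2015), Reconstructing (super)trees from data sets with missing distances: Not all is lost, \emph{Molecular Biology and Evolution} 32, 1628--1642.

\bibitem[Levy et~al.(2006)]{LYP06}
D.~Levy, R.~Yoshida and L.~Pachter (2006), Beyond pairwise distances: Neighbor-joining with phylogenetic diversity estimates, \emph{Molecular Biology and Evolution} 23, 491--498.

\bibitem[McSherry(2001)]{McS01}
F.~McSherry (2001), Spectral partitioning of random graphs, \emph{Proceedings of the 42nd IEEE Symposium on Foundations of Computer Science}, 529--537.

\bibitem[Mukherjee et~al.(2022)]{MPZ23}
C.~S. Mukherjee, P.~Peng and J.~Zhang (2022), Recovering unbalanced communities in the stochastic block model with application to clustering with a faulty oracle, arXiv:2202.08522.

\bibitem[Pachter and Speyer(2004)]{PS04}
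L.~Pachter and D.~Speyer (2004), Reconstructing trees from subtree weights, \emph{Applied Mathematics Letters} 17, 615--621.

\bibitem[Schrijver(2003)]{Sch03}
A.~Schrijver (2003), \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer.

\bibitem[Semple and Steel(2003)]{SS03}
C.~Semple and M.~Steel (2003), \emph{Phylogenetics}, Oxford University Press.

\bibitem[Snir and Yuster(2012)]{SY12}
S.~Snir and R.~Yuster (2012), Reconstructing approximate phylogenetic trees from quartet samples, \emph{SIAM Journal on Computing} 41, 1466--1480.

\bibitem[Tamir and Mitchell(1998)]{TM98}
A.~Tamir and J.~S.~B. Mitchell (1998), A maximum $b$-matching problem arising from median location models with application to the roommates problem, \emph{Mathematical Programming} 80, 171--194.

\bibitem[Tropp(2012)]{Tro12}
J.~A. Tropp (2012), User-friendly tail bounds for sums of random matrices, \emph{Foundations of Computational Mathematics} 12, 389--434.

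\end{thebibliography}

\end{document}
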